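\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Incentive Compatible and Long-Term Fair Allocation\\ under Dynamic Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shared computer systems divide resources among users whose demands change over time. Applying max-min fairness or dominant resource fairness separately in every epoch is incentive compatible and Pareto efficient, but over many epochs it can be unfair by a factor linear in the number of users. The dynamic versions of these policies take past allocations into account, but users can manipulate them, and with two resources the gain is already unbounded.

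We show that exact incentive compatibility is compatible with long-term fairness. For $m$ resources and arbitrary, private, time-varying Leontief demands, we give a deterministic incentive compatible mechanism whose competitive ratio is within a factor $(\sqrt m+1)^2$ of the best online algorithm. This holds simultaneously for every symmetric, concave, monotone and homogeneous welfare function. A factor of $m$ is necessary. Our main result is a randomized mechanism that loses a factor $O(m)$, is incentive compatible in expectation, and, when users need every resource, is Pareto efficient in every epoch for every outcome of its coins. With one resource, it also gives each of the $n$ users an $\Omega(1/\log n)$ fraction of her dynamic max-min fair allocation in expectation, and a variant satisfies sharing incentives exactly.
\end{abstract}

\section{Introduction}

A cluster scheduler repeatedly divides processors, memory and bandwidth among users who report their own needs. The standard policies are \emph{max-min fairness} (MMF) for one resource and \emph{dominant resource fairness} (DRF) for several \cite{drf,pps}. In a single epoch they waste nothing, give every user at least her fair share, and make truthful reporting optimal.

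When demands vary, these policies have a serious defect: they forget. A user who has been idle for a month is treated like one who has been busy all month. The natural remedy is to equalize cumulative allocations, as in Dynamic MMF \cite{fzcl}, Dynamic DRF \cite{fat} and Karma \cite{karma}. This remedy gives up incentive compatibility. A user who hides her demand today enriches her competitors, and later has priority over them. Fikioris, Agarwal and Tardos \cite{fat} showed that the worst-case gain is a factor between $\sqrt2$ and $3/2$ for one resource. With several resources it is $1+\rho$, where $\rho$ measures how differently users value a resource and can be arbitrarily large.

These results leave open whether a scheduler must choose between truthful reports and fairness over time. We show that it need not.

\medskip
\noindent\textbf{Our Contribution.}
No online algorithm can match the fairest allocation in hindsight, so we compare with the best guarantee that is possible online. We call a mechanism \emph{$\Gamma$-fair} if, at all times and for every $k$, the $k$ poorest users receive at least a $1/\Gamma$ fraction of a benchmark defined in Section~\ref{sec:prelims}. A $\Gamma$-fair mechanism is within a factor $\Gamma$ of the optimal competitive ratio for utilitarian, Nash and egalitarian welfare, and for every objective of this kind (Proposition~\ref{prop:benchmark}). Static MMF needs $\Gamma=\Omega(n)$. We know of no earlier incentive compatible mechanism with a sublinear guarantee.

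\begin{itemize}
\item In Section~\ref{sec:single} we treat one resource. We give a simple deterministic mechanism that is incentive compatible and $4$-fair. If no demand exceeds an $\epsilon$ fraction of the resource, the factor improves to $(1+\sqrt\epsilon)^2$ (Theorem~\ref{thm:single}). The key step is a damped form of Dynamic MMF, under which every user can be offered the prices of the system without her and the total demand stays bounded.

\item Section~\ref{sec:mult} contains the main results. With $m$ resources the same mechanism is incentive compatible and $(\sqrt m+1)^2$-fair, with no dependence on $\rho$ (Theorem~\ref{thm:mult}). No incentive compatible mechanism beats $m$ (Theorem~\ref{thm:lower}). This mechanism may leave resources idle. We then give a randomized mechanism that is incentive compatible, $30(m+2)$-fair and, for positive ratios, \emph{exactly} Pareto efficient (Theorem~\ref{thm:main}). Both mechanisms can also guarantee any fraction $\alpha<1$ of the fair share in every epoch, at a cost depending only on $\alpha$.

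\item In Section~\ref{sec:gen} we prove two further results for one resource. On every instance, the randomized mechanism gives every user an $\Omega(1/\log n)$ fraction of her Dynamic MMF allocation (Theorem~\ref{thm:individual}). A variant satisfies incentive compatibility, Pareto efficiency and full sharing incentives together, and is $O(1)$-fair relative to allocations that respect the fair shares (Theorem~\ref{thm:si}).
\end{itemize}

We assume equal weights, and we make no claim about envy-freeness or coalitions. For the randomized mechanisms, incentive compatibility and fairness concern expected utilities. We do not know whether a deterministic mechanism can achieve Theorem~\ref{thm:main}.

\subsection{Related Work}

Freeman, Zahedi, Conitzer and Lee \cite{fzcl} showed that Dynamic MMF is manipulable. They also gave incentive compatible lending mechanisms, analyzed for sharing incentives and efficiency. Sadok, Campista and Costa \cite{sdrf} add a discounted memory to DRF. Our model is that of \cite{fat}, which accepts manipulability and bounds the gain from it. Karma \cite{karma} is a system built on the same approach.

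Zahedi and Freeman \cite{credit} note that static MMF is the only mechanism known to them that has incentive compatibility, Pareto efficiency and sharing incentives. They prove that no anonymous mechanism has the first two properties together with an exact accounting axiom, credit fairness. Our notion of fairness is an approximation guarantee, so their impossibility does not apply to it.

Without incentives, Dynamic MMF is the water-filling algorithm of online matching \cite{kp}. Banerjee, Deo-Campo Vuong and Kleinberg \cite{bdk1,bdk2} proved that water-filling is minimax optimal for all equity-promoting objectives at once. Our benchmark and Proposition~\ref{prop:benchmark} are in essence theirs. Feldman et al.\ \cite{fflmr} study truthful matching of online items to agents with unit demand, using payments. Another line of work allocates repeatedly without money under stochastic values and proves robust utility guarantees \cite{gbi,fbt}. We make no distributional assumptions.

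Several of our tools have earlier sources. Measuring a user against the system without her is the idea behind VCG and, without money, behind the one-shot Partial Allocation mechanism \cite{cgg}. Running an algorithm on each prefix of a random order, and bounding the load by exchangeability, is due to Kesselheim et al.\ \cite{krtv}; Reiffenh\"auser \cite{reiff} made this approach truthful with payments. Equalizing acceptance probabilities follows Alaei \cite{alaei}. Giving a surplus to users who cannot influence it goes back at least to Faltings \cite{faltings}. The factor $m$ lower bound adapts a result of Parkes, Procaccia and Shah \cite{pps} to randomized mechanisms.

\section{Preliminaries}\label{sec:prelims}

Write $[n]=\{1,\dots,n\}$ and $x^+=\max(x,0)$. There are $n\ge2$ users and $m$ resources. One unit of each resource is available in every epoch $t=1,2,\dots$. In epoch $t$, user $i$ privately knows a \emph{demand} $d_i^t\ge0$ and \emph{ratios} $a_i^t\in[0,1]^m$ with $\max_q a_{iq}^t=1$. Her utility for a bundle $w$ is
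\[
u_i^t=\min\Big\{d_i^t,\ \min_{q:\,a_{iq}^t>0} w_q/a_{iq}^t\Big\},
\]
and $U_i^T=\sum_{t\le T}u_i^t$. A mechanism is online: its decision in epoch $t$ depends only on the reports so far. An \emph{allocation} of $r_i^t$ means the bundle $r_i^t$ times the reported ratios. Allocations with $\sum_i r_i^t\le1$ are always feasible. Hats denote quantities under a misreport.

A mechanism is \emph{incentive compatible} if $\E\hat U_i^T\le\E U_i^T$ for every user $i$, every $T$, every fixed sequence of reports of the others, and every sequence of misreports of $i$'s demands and ratios. Thus even a user who knows the whole future cannot gain. A mechanism is \emph{Pareto efficient} if in no epoch can a user's utility be raised without lowering another's. It satisfies \emph{$\alpha$-sharing incentives} if a truthful user always gets $u_i^t\ge\min\{d_i^t,\alpha/n\}$. We require the last two properties for every outcome of the coins.

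An \emph{offline allocation} consists of numbers $0\le y_i^t\le d_i^t$ with $\sum_i y_i^ta_{iq}^t\le1$ for all $q,t$. Its totals are $Y_i=\sum_{t\le T}y_i^t$. For a vector $Y$, let $Y_{(1)}\le\dots\le Y_{(n)}$ be its sorted entries and let $S_k(Y)=\sum_{j\le k}Y_{(j)}$. Its \emph{harmonic profile} is the vector $H(Y)$ with entries
\[
H_k(Y)=\sum_{j\le k}\frac{Y_{(j)}}{n-j+1}.
\]
A mechanism is \emph{$\Gamma$-fair} if, under truthful reports, for every instance, every $T$ and every offline allocation,
\begin{equation}\label{eq:fair}
S_k(\E U^T)\ \ge\ \frac1\Gamma\,S_k(H(Y))\qquad\text{for all }k\in[n].
\end{equation}
For instance, $S_n(H(Y))=\sum_iY_i$. If all entries of $Y$ are at least $y$, then $S_k(H(Y))\ge y\,k(k+1)/(2n)$.

A \emph{welfare function} is a continuous, symmetric, concave, non-decreasing map $W:\mathbb R_+^n\to\mathbb R_+$ that is homogeneous of degree one and not identically zero. Examples are the sum, the geometric mean, the minimum and each $S_k$. Let $c_W=\inf\{W(H(Y))/W(Y):W(Y)>0\}$. The next proposition justifies the benchmark. We include a proof in Appendix~\ref{app:prelims}.

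\begin{proposition}[cf.\ \cite{bdk1}]\label{prop:benchmark}
Let $W$ be a welfare function. A $\Gamma$-fair mechanism has $W(\E U^T)\ge (c_W/\Gamma)W(Y)$ for every offline allocation. No online algorithm guarantees $W(\E U^T)\ge cW(Y)$ with $c>c_W$, even if it is told the true demands.
\end{proposition}

\begin{example}[cf.\ \cite{karma}]\label{ex:static}
Take one resource, $k$ steady users and $k$ bursty users, so $n=2k$. The steady users demand $1$ in each of $2k$ epochs. Each bursty user demands $1$ in a different one of the last $k$ epochs, and nothing otherwise. Static MMF gives each bursty user $1/(k+1)$, so $S_k(U)<1$. In hindsight every user can get at least $1/2$, even if each demanding user must get $1/n$ in every epoch. Then $S_k(H(Y))\ge(k+1)/8$, so static MMF needs $\Gamma>n/16$.
\end{example}

\section{Single Resource Setting}\label{sec:single}

We begin with $m=1$. The lemmas of this section involve only demands, and we will reuse them for multiple resources.

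A user can manipulate Dynamic MMF because she affects the totals of her competitors. We remove this effect by offering her terms computed from a simulation in which she never existed. The difficulty is feasibility. Each user's absence makes the others look richer, so many users may all appear to be the poorest in the same epoch. We resolve this by making offers depend smoothly on past allocations.

\medskip
\noindent\textbf{Notation.}
Fix a \emph{supply} $s>0$ and a \emph{cap} $h>0$. At \emph{price} $p\in[0,1]$, a user with cumulative allocation $z\ge0$ is offered
\[
\phi(p,z)=\big((1-p)h-pz\big)^+ .
\]
The offer is non-increasing in both arguments and $p$-Lipschitz in $z$. Hence, for every $d\ge 0$,
\begin{equation}\label{eq:mono}
z+\min\{d,\phi(p,z)\}\quad\text{is non-decreasing in $z$ and non-increasing in $p$.}
\end{equation}
The lemmas below hold, with the same proofs, if $s$ and $h$ vary with the epoch and are both zero in some epochs. We use this only in Section~\ref{sec:si}.

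\paragraph{Damped Max-min Fairness}
For a set $P$ of users we simulate the following process, starting from $Z_j^0(P)=0$. The price $p^t(P)$ is the smallest $p\in[0,1]$ with
\[
\sum_{j\in P}\min\{d_j^t,\phi(p,Z_j^{t-1}(P))\}\le s .
\]
User $j\in P$ gets $z_j^t(P)=\min\{d_j^t,\phi(p^t(P),Z_j^{t-1}(P))\}$, and $Z_j^t(P)=Z_j^{t-1}(P)+z_j^t(P)$. By continuity, $p^t(P)<1$, the supply is exhausted whenever $p^t(P)>0$, and
\begin{equation}\label{eq:total}
\sum_{j\in P}z_j^t(P)=\min\Big\{s,\sum_{j\in P}\min\{d_j^t,h\}\Big\}.
\end{equation}
For $p=p^t(P)$ define the \emph{level} $\theta^t=(1-p)h/p$, with $\theta^t=\infty$ if $p=0$. When $p>0$ the offer equals $p(\theta^t-z)^+$. So a user closes a $p$ fraction of her gap to the level, whereas in Dynamic MMF she closes all of it.

\paragraph{The Leave-one-out Mechanism}
For a set $A$ and a user $i\notin A$, let $Q_i^0(A)=0$ and
\begin{equation}\label{eq:request}
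x_i^t(A)=\min\{d_i^t,\phi(p^t(A),Q_i^{t-1}(A))\},\qquad Q_i^t(A)=Q_i^{t-1}(A)+x_i^t(A).
\end{equation}
We call $x_i^t(A)$ the \emph{request} of $i$ against $A$. Given $s+h=1-\alpha$, the mechanism allocates
\[
r_i^t=\max\big\{x_i^t([n]\setminus i),\ \min\{d_i^t,\alpha/n\}\big\}.
\]
It maintains $n$ simulations and solves one piecewise linear equation for each of them per epoch.

\begin{theorem}\label{thm:single}
Let $m=1$, $\alpha\in[0,1)$ and $\epsilon\in(0,1]$. Set $s=(1-\alpha)/(1+\sqrt\epsilon)$ and $h=\sqrt\epsilon\,s$. The Leave-one-out mechanism is feasible, incentive compatible, and satisfies $\alpha$-sharing incentives. If $\epsilon=1$, or if all demands are at most $\epsilon$, it is $\frac{(1+\sqrt\epsilon)^2}{1-\alpha}$-fair.
\end{theorem}

We prove the theorem at the end of the section, after treating incentives, feasibility and fairness in turn.

\subsection{Incentives at Fixed Prices}

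The first lemma says that a user who cannot affect the prices only recovers what she gave up earlier. It also allows her an outside option of size $b$, which we will need for the guarantee and for leftover resources.

\begin{lemma}\label{lem:ic}
Fix a sequence of prices. Let $x^t,Q^t$ be given by \eqref{eq:request} for demands $d^t$, and let $\hat x^t,\hat Q^t$ be given by \eqref{eq:request} for reports $\hat d^t$. Put $D^t=(Q^t-\hat Q^t)^+$. Then for every $t$ and every $b\ge0$,
\[
\min\big\{d^t,\max\{\hat x^t,\min\{\hat d^t,b\}\}\big\}-\max\{x^t,\min\{d^t,b\}\}\ \le\ D^{t-1}-D^t .
\]
\end{lemma}

\begin{proof}
Call the two terms on the left $\hat u$ and $u$, and let $p$ be the price in epoch $t$. We have
\begin{equation}\label{eq:uhat}
\hat u\le\max\big\{\min\{d^t,\hat x^t\},\min\{d^t,b\}\big\}.
\end{equation}
Suppose $D^t=0$. Since $\hat x^t\le\phi(p,\hat Q^{t-1})\le\phi(p,Q^{t-1})+D^{t-1}$, we get $\min\{d^t,\hat x^t\}\le x^t+D^{t-1}$. So \eqref{eq:uhat} gives $\hat u\le u+D^{t-1}$.

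Now suppose $D^t>0$. Then $D^{t-1}-D^t\ge\hat x^t-x^t$, so it suffices to show $\hat u-u\le\hat x^t-x^t$. There are two cases.
\begin{itemize}
\item If $\hat x^t=\hat d^t$, then $\hat u\le\hat x^t$ and $u\ge x^t$.
\item Otherwise $\hat x^t=\phi(p,\hat Q^{t-1})$. If $\hat Q^{t-1}\ge Q^{t-1}$, then \eqref{eq:mono} would give $\hat Q^t\ge Q^t$, contrary to $D^t>0$. So $\hat Q^{t-1}<Q^{t-1}$ and hence $\hat x^t\ge x^t$. Now \eqref{eq:uhat} gives $\hat u\le u+\hat x^t-x^t$. \qedhere
\end{itemize}
\end{proof}

\subsection{Bounding the Total Request}

Removing users lowers the prices and helps everyone who remains.

\begin{lemma}\label{lem:mono}
If $P'\subseteq P$, then $p^t(P')\le p^t(P)$ and $Z_j^t(P')\ge Z_j^t(P)$ for all $j\in P'$ and all $t$. If $i\in P$ and $A\subseteq P\setminus i$, then $Q_i^t(A)\ge Z_i^t(P)$ for all $t$.
\end{lemma}

\begin{proof}
Use induction on $t$. If the cumulative allocations are ordered as claimed after epoch $t-1$, then at every price the users of $P'$ ask for no more in total than those of $P$. Hence $p^t(P')\le p^t(P)$, and \eqref{eq:mono} preserves the order. The last claim follows in the same way from $p^t(A)\le p^t(P)$ and \eqref{eq:mono}.
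\end{proof}

The next lemma is the central one. The users face different prices, and these prices come from simulations that may have been diverging for a long time. Still, in every single epoch, the requests exceed the supply by at most one cap. The reason is a cancellation: the amount by which a user's absence lowers the offers to the others is at most the amount by which her own past lowers her offer.

\begin{lemma}\label{lem:load}
For every set $P$ and every epoch $t$, $\ \sum_{j\in P}x_j^t(P\setminus j)\le s+h$.
\end{lemma}

\begin{proof}
Write $x_j=x_j^t(P\setminus j)$ and assume that some $x_j$ is positive. Among the users with a positive request, let $i$ face the lowest price, $p=p^t(P\setminus i)$. Put $Z_j=Z_j^{t-1}(P)$, and $Z_j'=Z_j^{t-1}(P\setminus i)$ for $j\ne i$. By the choice of $i$ and Lemma~\ref{lem:mono},
\[
x_j\le\min\{d_j^t,\phi(p,Z_j)\}\qquad\text{for all }j\in P .
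\]
Lemma~\ref{lem:mono} also gives $Z_j'\ge Z_j$. The right side of \eqref{eq:total} is monotone in $P$, so summing it over the earlier epochs gives $\sum_{j\ne i}(Z_j'-Z_j)\le Z_i$. Since $\phi(p,\cdot)$ is $p$-Lipschitz,
\[
\sum_{j\ne i}x_j\ \le\ \sum_{j\ne i}\min\{d_j^t,\phi(p,Z_j')\}+p\sum_{j\ne i}(Z_j'-Z_j)\ \le\ s+pZ_i .
\]
Finally, $0<x_i\le\phi(p,Z_i)$ implies $x_i\le h-pZ_i$. Add the two bounds.
\end{proof}

\subsection{Long-Term Fairness}

By Lemma~\ref{lem:mono}, each user gets at least her Damped MMF total. It remains to show that damping costs little. We fix $P$ and drop it from the notation.

\begin{lemma}\label{lem:level}
If $z_j^t>0$ then $Z_j^t\le\theta^t$. If $z_j^t<d_j^t$ then $z_j^t\ge h(1-Z_j^t/\theta^t)$.
\end{lemma}

\begin{proof}
Both claims are immediate if the price $p$ is zero, so let $p>0$. If $z_j^t>0$, then $Z_j^{t-1}<\theta^t$ and $Z_j^t\le(1-p)Z_j^{t-1}+p\theta^t\le\theta^t$. If $z_j^t<d_j^t$, then $z_j^t\ge(1-p)h-p(Z_j^t-z_j^t)$. Rearranging and dividing by $1-p$ gives the second claim.
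\end{proof}

So in each epoch either the level is low, and the supply goes to users who are still poor, or the level is high, and every poor user gets a large offer.

\begin{lemma}\label{lem:threshold}
Let $\mu\ge1$ and $\nu>0$. Suppose $0\le y_j^t\le\min\{d_j^t,\nu h\}$ and $\sum_{j\in P}y_j^t\le\mu s$ for all $j\in P$ and $t\le T$. If $\xi\ge0$ and $Z_j^T\le\xi$ for all $j\in K\subseteq P$, then
\[
\sum_{j\in K}\sum_{t\le T}y_j^t\ \le\ (\mu+\nu)\sum_{j\in P}\min\{Z_j^T,\xi\}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma=\mu+\nu$ and $\beta=\Gamma/\mu$. Call epoch $t$ \emph{low} if $\theta^t\le\beta\xi$. In a low epoch the supply is exhausted, so $\sum_{j\in K}y_j^t\le\mu\sum_{j\in P}z_j^t$. In any other epoch, Lemma~\ref{lem:level} shows that each $j\in K$ has $z_j^t=d_j^t$ or $z_j^t\ge h(1-1/\beta)=h\nu/\Gamma$. Either way $y_j^t\le\Gamma z_j^t$.

Sum these bounds over the epochs. A user $j\in K$ contributes at most $\Gamma Z_j^T=\Gamma\min\{Z_j^T,\xi\}$. A user $j\notin K$ contributes $\mu$ times what she receives in low epochs. By Lemma~\ref{lem:level} she receives at most $\min\{Z_j^T,\beta\xi\}$ in those epochs, so she too contributes at most $\Gamma\min\{Z_j^T,\xi\}$.
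\end{proof}

Inequalities of this form imply the benchmark.

\begin{lemma}\label{lem:lorenz}
Let $V,Y\in\mathbb R_+^n$ satisfy $\sum_{j:V_j\le\xi}Y_j\le\Gamma\sum_j\min\{V_j,\xi\}$ for every $\xi\ge0$. Then $S_k(V)\ge S_k(H(Y))/\Gamma$ for all $k$.
\end{lemma}

\begin{proof}
Take $\xi=V_{(k)}=S_k(V)-S_{k-1}(V)$, where $S_0=0$. The hypothesis gives
\[
(n-k+1)S_k(V)\ \ge\ S_k(Y)/\Gamma+(n-k)S_{k-1}(V).
\]
From the definition of $H$ we have $S_k(H(Y))+(n-k)H_k(Y)=S_k(Y)$. Thus $H(Y)/\Gamma$ satisfies the same recurrence with equality, and the claim follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Lemma~\ref{lem:load}, $\sum_ir_i^t\le s+h+\alpha=1$. Sharing incentives hold by construction. User $i$ does not affect the prices $p^t([n]\setminus i)$, so summing Lemma~\ref{lem:ic} with $b=\alpha/n$ gives $\hat U_i^T-U_i^T\le D^0-D^T\le0$.

An offline allocation has $\sum_jy_j^t\le1$ and $y_j^t\le\epsilon$. Apply Lemma~\ref{lem:threshold} to $P=[n]$ with $\mu=1/s$ and $\nu=\epsilon/h$, so that $\mu+\nu=(1+\sqrt\epsilon)^2/(1-\alpha)$. Fairness follows from Lemma~\ref{lem:lorenz}, since $U_i^T\ge Z_i^T([n])$ by Lemma~\ref{lem:mono}.
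\end{proof}

\section{Multiple Resources Setting}\label{sec:mult}

We now allow any number of resources.

\medskip
\noindent\textbf{Notation and User Utilities.}
Prices and requests are computed from the reported demands as before, ignoring the ratios. Suppose a user with ratios $a$ reports $\hat a$ and is allocated $\hat r$. As observed in \cite{fat}, her utility is $\min\{d,\lambda\hat r\}$, where $\lambda=\min_{q:a_q>0}\hat a_q/a_q$. Note that $\lambda\le1$ and $\lambda a\le\hat a$ coordinatewise. Every offline allocation satisfies
\begin{equation}\label{eq:offline}
y_j^t\le1\qquad\text{and}\qquad\sum_jy_j^t\le\sum_q\sum_jy_j^ta_{jq}^t\le m .
\end{equation}

\subsection{Bounds on the Cost of Incentive Compatibility}

\begin{theorem}\label{thm:mult}
Let $\alpha\in[0,1)$, $h=(1-\alpha)/(\sqrt m+1)$ and $s=\sqrt m\,h$. For arbitrary time-varying ratios, the Leave-one-out mechanism is feasible, incentive compatible, $\frac{(\sqrt m+1)^2}{1-\alpha}$-fair, and satisfies $\alpha$-sharing incentives.
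\end{theorem}

\begin{proof}
The allocations sum to at most $1$, so they are feasible. They do not depend on the reported ratios, and $\lambda\le1$, so misreporting ratios cannot help. The rest is the proof of Theorem~\ref{thm:single}, using \eqref{eq:offline} with $\mu=m/s$ and $\nu=1/h$.
\end{proof}

For $\alpha=0$ the factor is $m+O(\sqrt m)$. The following theorem, proved in Appendix~\ref{app:mult}, shows that the leading term is optimal.

\begin{theorem}\label{thm:lower}
If a possibly randomized mechanism for $m$ resources is incentive compatible and $\Gamma$-fair for every $n$, then $\Gamma\ge m$. This holds even for one epoch and positive ratios.
\end{theorem}

\subsection{Pareto Efficiency}

The Leave-one-out mechanism can leave resources idle. We cannot simply hand them out, because their amount depends on the other users' requests, and a user can influence those through her past reports. To break this dependence we order the users. Requests depend only on earlier users, while leftovers go to later users first. A user then sees a leftover only when every user she can influence is fully served, and at that point her influence is irrelevant.

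\paragraph{The Random-order Mechanism}
Set $s=1$ and $h=(1-\alpha)/2$. In each epoch $t$, do the following with fresh randomness.
\begin{enumerate}
\item Order the users uniformly at random. Let $A_i$ be the set of users before $i$. Her request is $x_i=x_i^t(A_i)$, obtained by simulating epochs $1,\dots,t$ on the reports with this set $A_i$.

\item Independently \emph{mark} the user in position $k$ with probability $hk/(3n)$. There is \emph{room} for $i$ if the requests of the marked users in $A_i$ sum to at most $h$. Let $\pi^t(A)$ be the probability of room given $A_i=A$. If $i$ is marked and there is room, \emph{accept} her with probability $2/(5\pi^t(A_i))$. Let
\[
f_i=\max\big\{\one[i\text{ accepted}]\,x_i,\ \min\{d_i^t,\alpha/n\}\big\}.
\]

\item Let $b_i$ be the largest $b\ge0$ such that every coordinate of
\[
\sum_{j\text{ before }i}f_ja_j^t+b\,a_i^t+\sum_{j\text{ after }i}d_j^ta_j^t
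\]
is at most $1$, or $b_i=0$ if there is none. Allocate $r_i^t=\max\{f_i,\min\{d_i^t,b_i\}\}$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For every $\alpha\in[0,1)$, the Random-order mechanism is feasible, incentive compatible, $\frac{30(m+2)}{(1-\alpha)^2}$-fair, and satisfies $\alpha$-sharing incentives. In every epoch, for every outcome of the coins, either all demands are met or some resource is saturated. In particular, it is Pareto efficient when all ratios are positive.
\end{theorem}

We first check that step 2 is well defined. Its purpose is to make a user's chance of acceptance the same in every epoch, so that she gains nothing by timing her requests.

\begin{lemma}\label{lem:room}
Always $\pi^t(A)\ge1/2$. Hence, given $A_i=A$, user $i$ is accepted with probability exactly
\[
c_A=\frac{2h(|A|+1)}{15n}.
\]
\end{lemma}

\begin{proof}
Given $A_i=A$, the order within $A$ is uniform. Fix $k\le|A|$ and condition on the set $P$ of the first $k$ users. The $k$-th user is uniform in $P$, so by Lemma~\ref{lem:load} her expected request is at most $(s+h)/k\le3/(2k)$. She is marked independently with probability $hk/(3n)$. The marked requests in $A$ therefore have expected sum at most $|A|h/(2n)\le h/2$, and Markov's inequality gives $\pi^t(A)\ge1/2$. The acceptance probability is $\frac{h(|A|+1)}{3n}\cdot\pi^t(A)\cdot\frac2{5\pi^t(A)}=c_A$.
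\end{proof}

\begin{lemma}\label{lem:pe}
If $0\le f_i\le d_i^t$ for all $i$ and $\sum_if_i\le1$, then step 3 is feasible, and it meets all demands or saturates a resource.
\end{lemma}

\begin{proof}
Number the users by position and let $v_k=\sum_{j\le k}f_ja_j^t+\sum_{j>k}d_j^ta_j^t$. These vectors are non-increasing in $k$, and $v_n\le1$ coordinatewise. Let $k\ge0$ be the least index with $v_k\le1$.

Every $j>k$ has $v_{j-1}\le1$, so $b_j\ge d_j^t$ and $r_j^t=d_j^t$. If $k=0$ we are done. Otherwise every $j<k$ has $v_j\not\le1$, so $b_j\le f_j$ and $r_j^t=f_j$. Finally $f_k\le b_k<d_k^t$, so $r_k^t=b_k$. By the definition of $b_k$, the resulting allocation is feasible and saturates a resource.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Feasibility and efficiency.} The last accepted user had room, and her own request is at most $h$. So the accepted requests sum to at most $2h$, and $\sum_if_i\le2h+\alpha=1$. Lemma~\ref{lem:pe} applies. Sharing incentives follow from $r_i^t\ge f_i$.

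\emph{Incentives.} Fix user $i$, the reports of the others, and a sequence of misreports. Use the same coins in the truthful and untruthful runs, and condition on $A_i=A$ in epoch $t$. The prices of $A$, the probability $\pi^t(A)$, and the numbers $f_j$ for $j\in A$ depend only on the coins and the reports of users in $A$. The users after $i$ enter step 3 only through their current reports. Hence neither the event $F$ that $i$ is accepted, nor the two sums in step 3, depend on any report of $i$.

Let $b_i$ and $\hat b_i$ be computed with her true and reported ratios. Since $\lambda a_i^t\le\hat a_i^t$, we have $\lambda\hat b_i\le b_i$. Put $b=\max\{\alpha/n,b_i\}$. Using $\lambda\le1$,
\[
u_i^t=\max\big\{\one[F]\,x_i^t(A),\min\{d_i^t,b\}\big\},\qquad
\hat u_i^t\le\min\Big\{d_i^t,\max\big\{\one[F]\,\hat x_i^t(A),\min\{\hat d_i^t,b\}\big\}\Big\}.
\]
If $F$ fails, then $\hat u_i^t\le u_i^t$. If $F$ holds, Lemma~\ref{lem:ic} gives $\hat u_i^t-u_i^t\le D_A^{t-1}-D_A^t$, where $D_A^t=(Q_i^t(A)-\hat Q_i^t(A))^+$ does not depend on the coins. Neither $\Pr[A_i=A]$ nor $c_A$ depends on $t$, so the sum over epochs telescopes:
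\[
\E[\hat U_i^T-U_i^T]\ \le\ \sum_A\Pr[A_i=A]\,c_A\,(D_A^0-D_A^T)\ \le\ 0 .
\]

\emph{Fairness.} The position of $i$ is uniform, so $\E\,c_{A_i}=h(n+1)/(15n)$. By Lemma~\ref{lem:mono},
\begin{equation}\label{eq:dominate}
\E U_i^T\ \ge\ \sum_A\Pr[A_i=A]\,c_A\,Q_i^T(A)\ \ge\ \frac h{15}\,Z_i^T([n]).
\end{equation}
By \eqref{eq:offline}, Lemma~\ref{lem:threshold} applies with $\mu=m$ and $\nu=1/h$. Lemma~\ref{lem:lorenz} then gives \eqref{eq:fair} with $\Gamma=\frac{15}h(m+\frac1h)\le30(m+2)/(1-\alpha)^2$.
\end{proof}

Adapting her reports to past coin tosses does not help a user either. Given the past, her expected utility in an epoch is a fixed function of her reports so far. So an adaptive strategy earns an average of the payoffs of fixed sequences. Appendix~\ref{app:mult} shows how to run the mechanism exactly in expected polynomial time.

\section{Generalizations in Single Resource Settings}\label{sec:gen}

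In this section $m=1$. The proofs are in Appendix~\ref{app:gen}.

\subsection{A Guarantee for Every User}

The benchmark \eqref{eq:fair} is a worst-case one, and on many instances Dynamic MMF does much better. We can also compare with Dynamic MMF user by user, on every instance. Let $R_i^T$ be the total of user $i$ when in every epoch the cumulative allocations are made max-min fair, subject only to the true demands and the supply. In Example~\ref{ex:static}, static MMF gives the bursty users only an $O(1/n)$ fraction of these totals.

\begin{theorem}\label{thm:individual}
In the Random-order mechanism with truthful reports, for every user $i$ and every $T$,
\[
\E U_i^T\ \ge\ \frac{(1-\alpha)^2}{180(\log_2n+2)}\,R_i^T .
\]
\end{theorem}

The proof shows that each constant increase in the factor by which users lag behind Dynamic MMF halves the total weight of those who lag that far.

\subsection{Full Sharing Incentives}\label{sec:si}

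When $\alpha=1$, the only resources that can be moved are those that users leave unused from their fair shares. We then compare with offline allocations that \emph{respect the fair shares}, meaning $y_i^t\ge\min\{d_i^t,1/n\}$ for all $i,t$. Example~\ref{ex:static} shows that static MMF still loses a factor $\Omega(n)$ against these.

\begin{theorem}\label{thm:si}
For one resource there is a randomized mechanism that is incentive compatible, is Pareto efficient, satisfies $1$-sharing incentives, and satisfies \eqref{eq:fair} with $\Gamma=2940$ for every offline allocation that respects the fair shares.
\end{theorem}

The new difficulty is that users now control the supply. We let a random half of them provide the supply and the other half make the requests.

\appendix

\section{Deferred Proof of Section~\ref{sec:prelims}}\label{app:prelims}

\begin{proof}[Proof of Proposition~\ref{prop:benchmark}]
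We use a standard fact about majorization \cite{moa}: if $S_k(u)\ge S_k(v)$ for all $k$, then $W(u)\ge W(v)$ for every symmetric, concave, non-decreasing $W$. With \eqref{eq:fair} it gives $W(\E U^T)\ge W(H(Y))/\Gamma\ge c_WW(Y)/\Gamma$.

For the second claim, by homogeneity and continuity we may pick an integer vector $Y_1\le\dots\le Y_n$ with $W(H(Y))<cW(Y)$. Label the users by a uniformly random permutation, and set all ratios to $1$. Phase $j$ lasts $Y_j$ epochs. In it the users labeled $j,\dots,n$ demand $1$ and the others demand $0$. Giving phase $j$ to label $j$ is an offline allocation with totals $Y$.

Given the history through phase $j$, the labels $j,\dots,n$ are assigned uniformly among the users still active. So each of these labels gets at most $Y_j/(n-j+1)$ in phase $j$ in expectation, and label $k$ gets at most $H_k(Y)$ overall. By concavity, symmetry and monotonicity of $W$, some permutation has $W(\E U^T)\le W(H(Y))<cW(Y)$.
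\end{proof}

\section{Deferred Proofs of Section~\ref{sec:mult}}\label{app:mult}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There is one epoch and all demands are $1$. Let $\eta=n^{-1/2}$. A \emph{generalist} has all ratios equal to $1$. A \emph{$q$-specialist} has ratio $1$ for resource $q$ and $\eta$ for the rest. Choose one specialist per resource uniformly at random, all distinct, and let the other users be generalists. An offline allocation gives each specialist $1/(1+(m-1)\eta)$, so its total tends to $m$ as $n\to\infty$.

Fix $q$ and the other $m-1$ specialists, and consider the profile in which the remaining $n-m+1$ users are all generalists. Their utilities sum to at most $1$. Let $u_i$ be the expected utility that one of them, $i$, would get if she were the $q$-specialist. As a generalist she can report that type and obtain at least $\eta u_i$. Incentive compatibility therefore gives $\eta\sum_iu_i\le1$.

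So the random $q$-specialist has expected utility at most $1/(\eta(n-m+1))$. For some choice of the specialists, the total expected utility is thus at most $1+m/(\eta(n-m+1))$, which tends to $1$. Now apply \eqref{eq:fair} with $k=n$.
\end{proof}

\paragraph{Running time of the Random-order mechanism}
We never need the value of $\pi=\pi^t(A)$. A coin of bias $1-\pi\le1/2$ can be tossed in time polynomial in $n$ and $t$, by sampling an order and marks on $A$. Huber \cite{huber} showed that for known $C>1$ and $\delta>0$, a coin of unknown bias $x\le(1-\delta)/C$ can be turned into one of bias $Cx$ using at most $9.5C/\delta$ tosses in expectation. This gives a coin of bias $\frac53(1-\pi)\le\frac56$ from $O(1)$ expected tosses. Draw $J\ge0$ with $\Pr[J=j]=\frac25(\frac35)^j$, toss $J$ such coins, and accept if all are heads. The acceptance probability is $\frac25\sum_{j\ge0}(1-\pi)^j=2/(5\pi)$, as required.

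\section{Deferred Proofs of Section~\ref{sec:gen}}\label{app:gen}

\begin{proof}[Proof of Theorem~\ref{thm:individual}]
Let $z,Z,\theta$ refer to Damped MMF on $[n]$ with $s=1$ and $h\le1/2$. In this proof $r_j^t$ and $R_j^t$ refer to Dynamic MMF. We use that $r_j^t\le d_j^t$, that $\sum_jr_j^t\le1$, and that
\begin{equation}\label{eq:dmmf}
r_j^t>0\ \text{ and }\ R_k^t<R_j^t\quad\text{imply}\quad r_k^t=d_k^t .
\end{equation}
Assume $B=R_i^T>0$ and put $\bar R_j^t=\min\{R_j^t,B\}$. For $\gamma\ge1$ define
\[
M_j(\gamma)=\max\{\bar R_j^t:\ 0\le t\le T,\ \gamma Z_j^t\le\bar R_j^t\}.
\]
This is the largest scale, up to $B$, at which $j$ lags by a factor $\gamma$. We claim that
\begin{equation}\label{eq:halve}
\sum_jM_j(\gamma+3/h)\le\frac12\sum_jM_j(\gamma)\qquad\text{for }\gamma\ge3/h .
\end{equation}

Let $\gamma'=\gamma+1/h$ and $\gamma''=\gamma+3/h$. Define the deficits $\Delta_j^t=(\bar R_j^t-\gamma'Z_j^t)^+$ and the sets $G^t=\{k:\bar R_k^t>\gamma\theta^t\}$.

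Suppose that $\Delta_j^t>\Delta_j^{t-1}$. The increase is at most $r_j^t$. Moreover $\bar R_j^t>\gamma'Z_j^t$ and $1\ge r_j^t>\gamma'z_j^t$. In particular $z_j^t<d_j^t$, so Lemma~\ref{lem:level} gives $1>\gamma'h(1-Z_j^t/\theta^t)$, that is, $Z_j^t/\theta^t>\gamma/\gamma'$. Hence $\theta^t$ is finite and $j\in G^t$.

In such an epoch, every $k\notin G^t$ has $\bar R_k^t<\bar R_j^t\le B$, so $R_k^t<R_j^t$. By \eqref{eq:dmmf}, $r_k^t=d_k^t\ge z_k^t$. Since $\theta^t$ is finite, $\sum_kz_k^t=1\ge\sum_kr_k^t$. Therefore $\sum_{k\in G^t}r_k^t\le\sum_{k\in G^t}z_k^t$. We conclude that in every epoch
\[
\sum_j(\Delta_j^t-\Delta_j^{t-1})^+\ \le\ \sum_{k\in G^t}z_k^t .
\]

If $k\in G^t$ and $z_k^t>0$, then Lemma~\ref{lem:level} gives $\gamma Z_k^t\le\gamma\theta^t<\bar R_k^t$, so $\gamma Z_k^t\le M_k(\gamma)$. Thus $k$ receives at most $M_k(\gamma)/\gamma$ over all such epochs. On the other hand, in the epoch that attains $M_j(\gamma'')$, the deficit of $j$ is at least $(1-\gamma'/\gamma'')M_j(\gamma'')$. Summing over users and epochs,
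\[
\frac2{h\gamma''}\sum_jM_j(\gamma'')\ \le\ \frac1\gamma\sum_kM_k(\gamma).
\]
Since $\gamma''\le2\gamma$ and $h\le1/2$, this proves \eqref{eq:halve}.

Now let $\ell=\lfloor\log_2n\rfloor+2$. Iterating \eqref{eq:halve} gives $M_i(3\ell/h)\le2^{1-\ell}nB<B$. As $\bar R_i^T=B$, it follows that $Z_i^T>hB/(3\ell)$. Combine this with \eqref{eq:dominate} and $h=(1-\alpha)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:si}]
Let $g_j^t=\min\{d_j^t,1/n\}$ and $e_j^t=d_j^t-g_j^t$. A set $L$ of users leaves $\sigma^t(L)=\sum_{j\in L}(1/n-g_j^t)$ unused.

\emph{The mechanism.} In each epoch choose $L$ by fresh fair coins and let $N=[n]\setminus L$. Order $L$ first and then $N$, each uniformly at random. For this $L$, compute prices and requests from the demands $e_j^\tau$, with supply $s^\tau=\sigma^\tau(L)$ and cap $h^\tau=s^\tau/2$ in each epoch $\tau\le t$. Carry out the requests, marks and acceptances of steps 1 and 2 within $N$, marking the $k$-th user of $N$ with probability $k/(6|N|)$. Set $f_j=g_j^t+\one[j\text{ accepted}]\,x_j$, with $f_j=g_j^t$ for $j\in L$. Then apply step 3 to all users.

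Lemma~\ref{lem:load} bounds the total request by $3h^t$. So, as in Lemma~\ref{lem:room}, there is room with probability at least $1/2$. Given $L$ and her predecessors, the $k$-th user of $N$ is accepted with probability exactly $k/(15|N|)$. The accepted requests sum to at most $2h^t=\sigma^t(L)$, so $\sum_jf_j\le1$. Lemma~\ref{lem:pe} gives feasibility and Pareto efficiency, and $f_j\ge g_j^t$ gives sharing incentives.

\emph{Incentives.} Condition on $L$. If $i\in L$, she gets $\min\{\hat d_i^t,\max\{1/n,b_i\}\}$. Her predecessors all lie in $L$, so $b_i$ does not depend on her reports, and the truth is optimal. If $i\in N$, condition also on her set $A$ of predecessors in $N$. Her prices, her acceptance event $F$, and $b=(b_i-1/n)^+$ do not depend on her reports. Her allocation is $\hat g_i^t+\max\{\one[F]\,\hat x_i^t(A),\min\{\hat e_i^t,b\}\}$. So her utility is at most
\[
g_i^t+\min\Big\{e_i^t,\max\big\{\one[F]\,\hat x_i^t(A),\min\{\hat e_i^t,b\}\big\}\Big\},
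\]
with equality when she is truthful. Apply Lemma~\ref{lem:ic} to the demands $e_i^t$ and telescope for each pair $(L,A)$, as in Theorem~\ref{thm:main}.

\emph{Fairness.} Let $\bar Z_j=\E[Z_j^T(N)\mid j\in N]$ and $V_j=\sum_{t\le T}g_j^t+\bar Z_j$. A user lies in $N$ with probability $1/2$, and is then accepted with average probability at least $1/30$. As in \eqref{eq:dominate}, $\E U_j^T\ge V_j/60$.

Fix an offline allocation that respects the fair shares, and put $w_j^t=y_j^t-g_j^t$. Then $0\le w_j^t\le e_j^t$ and $\sum_jw_j^t\le\sigma^t([n])$. Fix $\xi\ge0$ and let
\[
K=\{j:V_j\le\xi\},\qquad K_L=\{j\in K\cap N:Z_j^T(N)\le4\xi\}.
\]
Let $\kappa^t=\sigma^t(L)/\sigma^t([n])\in[0,1]$, taken to be $0$ if the denominator is $0$. The numbers $\kappa^tw_j^t$ satisfy the hypotheses of Lemma~\ref{lem:threshold} on $P=N$ with $\mu=1$ and $\nu=2$. So for every $L$,
\begin{equation}\label{eq:lend}
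\sum_{j\in K_L}\sum_{t\le T}\kappa^tw_j^t\ \le\ 3\sum_{j\in N}\min\{Z_j^T(N),4\xi\}.
\end{equation}

Take expectations over $L$. If $w_j^t>0$, then $j$ leaves nothing unused in epoch $t$, so $\E[\kappa^t\mid j\in N]=1/2$. For $j\in K$, Markov's inequality gives $\Pr[j\notin K_L\mid j\in N]\le1/4$. Hence the left side of \eqref{eq:lend} has expectation at least $\frac12(\frac12-\frac14)\sum_{j\in K}\sum_tw_j^t$. By concavity, the right side has expectation at most $\frac32\sum_j\min\{\bar Z_j,4\xi\}\le6\sum_j\min\{V_j,\xi\}$.

Finally, $\sum_{j\in K}\sum_tg_j^t\le\sum_j\min\{V_j,\xi\}$. Together these bounds give $\sum_{j\in K}Y_j\le49\sum_j\min\{V_j,\xi\}$. Lemma~\ref{lem:lorenz} yields \eqref{eq:fair} with $\Gamma=49\cdot60=2940$.
\end{proof}

\end{document}
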